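\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Unbounded transport across shear flows by small vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Euler equation on $\T\times\R$ and ask whether a shear flow keeps every fluid particle near its streamline when the vorticity is perturbed slightly in $L^\infty$. We prove that the Couette flow does not. For every small $\delta$ and every $D\ge1$, a smooth compactly supported perturbation with vorticity at most $\delta$ and exponentially small energy carries some particles a distance $D$ across the streamlines. For monotone shear flows whose curvature vanishes at infinity, the displacement is unbounded for generic perturbations. The transport is produced by flows that are steady in an accelerating frame.
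\end{abstract}
\maketitle

\section{Introduction}
Let $\T=\R/2\pi\mathbb Z$. We study the incompressible Euler equation on $\T\times\R$,
\begin{equation}\label{euler}
\pa_tV+V\cdot\nabla V+\nabla P=0,\qquad \dv V=0,
\end{equation}
near a shear flow $(U(y),0)$. We write
\[
V=(U(y),0)+u,\qquad \omega=\curl u=\pa_yu_1-\pa_xu_2,
\]
and denote by $\Phi(t,\xi)$ the position of the particle that starts at $\xi=(\xi_1,\xi_2)$. The total vorticity $U'+\omega$ is transported, so
\begin{equation}\label{transport}
\omega(t,\Phi(t,\xi))=\omega_{\rm in}(\xi)+U'(\xi_2)-U'(\Phi_2(t,\xi)).
\end{equation}
The largest displacement across the unperturbed streamlines is
\[
\mathcal D(u_{\rm in})=\sup_{t\ge0,\ \xi\in\T\times\R}|\Phi_2(t,\xi)-\xi_2|.
\]
We call the shear flow \emph{confining} if $\mathcal D(u_{\rm in})\to0$ as $\|\omega_{\rm in}\|_{L^\infty}+\|u_{\rm in}\|_{L^2}\to0$. This paper shows that the Couette flow $U(y)=y$ is not confining, and that $\mathcal D$ is in fact infinite for generic perturbations.

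\subsection{Backgrounds}
Arnold's method \cite{Ar} gives nonlinear stability of many steady flows in the $L^2$ norm of the vorticity. Yudovich \cite{Y03} asked what happens in $L^\infty$, the norm of his well-posedness theory \cite{Y63}. The question is restated in \cite{DE} and \cite{EH}. By \eqref{transport}, it is a question about individual particles: if $|U''|$ lies between two positive constants, then stability in $L^\infty$ is equivalent to confinement. For the Couette flow the vorticity norm is conserved, and the question about particles is what remains. To our knowledge it has been open.

Several results point towards confinement. For small Gevrey perturbations of the Couette flow, Bedrossian and Masmoudi \cite{BM} proved that $u_2$ decays like $t^{-2}$, as in Orr's linear theory \cite{Orr}, so that particles stay near their streamlines. See \cite{IJ,MZ} for other monotone flows. Drivas, Elgindi and Jeong \cite{DEJ} considered any incompressible field that stays $\epsilon$-close in $L^2$ to a monotone shear in a periodic channel, and proved that $\|\Phi_2-\xi_2\|_{L^2}\lesssim\sqrt\epsilon\log(1+t)$. They also observed that a prescribed time-dependent field can easily move one particle far. For the Euler equation, however, only the initial datum can be chosen.

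At lower regularity there are steady and traveling waves near the Couette flow \cite{LZ,CL}, and solutions with growing high frequencies \cite{DM}. None of these constructions gives a large displacement. For bounded vorticity, Guo and Luo \cite{GL1,GL2} obtained damping in domains that are unbounded in the streamwise direction. On the cylinder without background shear, Choi and Denisov \cite{CD} bounded the spreading of nonnegative vorticity.

The difficulty is one of time scales. A perturbation of size $\delta$ becomes nonlinear at times of order $\delta^{-1}$. Transport over a distance of order one takes time at least $\delta^{-2}$, up to logarithms (see the appendix). One must therefore follow a nonlinear solution for an unbounded number of its own turnover times.

\subsection{Main results}
Throughout the paper we fix an exponent $q\in(2,\infty)$.

\begin{theorem}\label{thm1}
Let $U(y)=y$. There are $\delta_0,c,C>0$, depending only on $q$, with the following property. For every $0<\delta\le\delta_0$ and $D\ge1$ there is a divergence-free $u_{\rm in}\in C_c^\infty(\T\times\R)$ with
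\begin{equation}\label{small}
\|\omega_{\rm in}\|_{L^\infty}\le\delta,\qquad
\|\omega_{\rm in}\|_{L^q}^q\le CD^2\delta^{q-2},\qquad
\|u_{\rm in}\|_{L^2}+\|u_{\rm in}\|_{L^\infty}\le e^{-cD/\delta},
\end{equation}
such that, for some point $\xi$ and some time $0<T\le e^{CD/\delta}$,
\[
\Phi_2(T,\xi)-\xi_2\ge D.
\]
\end{theorem}

For fixed $D$, all the norms in \eqref{small} tend to zero with $\delta$. Let $X$ be the closure of the divergence-free fields in $C_c^\infty(\T\times\R)$ for the norm
\[
\|u\|_X=\|u\|_{L^2}+\|\curl u\|_{L^q}+\|\curl u\|_{L^\infty}.
\]
The theorem settles the version of Yudovich's question in which the transported quantity is a passive scalar.

\begin{corollary}\label{cor}
Let $U(y)=y$, and let $g(y)$ be continuous and not constant. There is $c_g>0$ such that, for some smooth $u_{\rm in}$ arbitrarily small in $X$, the solution of $\pa_t\varrho+V\cdot\nabla\varrho=0$ with $\varrho(0)=g$ satisfies $\sup_{t\ge0}\|\varrho(t)-g\|_{L^\infty}\ge c_g$.
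\end{corollary}

Our second theorem concerns a class of monotone flows. No spectral condition is imposed.

\begin{assumption}\label{assum}
The function $U'$ is smooth and bounded together with all its derivatives, $\inf U'>0$, and $U''(y)\to0$ as $y\to+\infty$.
\end{assumption}

\begin{theorem}\label{thm2}
Under Assumption \ref{assum}, the set $\{u_{\rm in}\in X:\mathcal D(u_{\rm in})=\infty\}$ is a dense $G_\delta$ subset of $X$.
\end{theorem}

\begin{remark}
We do not prove instability of the vorticity itself in $L^\infty$. In Theorem \ref{thm2} the transport takes place where $U''$ is very small, so \eqref{transport} gives no lower bound for $\omega$. The data in Theorem \ref{thm1} occupy a region much wider than $D$, and the proof does not apply to a channel of fixed width. We also do not claim that a single particle escapes to infinity.
\end{remark}

\subsection{Main ideas}
\subsubsection{Toy model}
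The following heuristic is not used in the proofs. A thin horizontal layer of vorticity with line density $\sigma(x)$ induces on itself a vertical velocity proportional to the Hilbert transform of $\sigma$. This is the vorticity defect approximation of \cite{BCY}. The density
\[
\sigma(x)=2s\tan(x/2)
\]
induces the constant velocity $s$ on $(-\pi,\pi)$, so such a layer rises at speed $s$.

Suppose that the part $x<0$ of the layer has vorticity $-\delta$. Its half-thickness is then $s|\tan(x/2)|/\delta$. Because of the shear, this is also roughly the speed at which a particle on its upper edge approaches the tip $x=0$. In going from $x=-1$ to $x=-r$, the particle rises by about
\[
s\int_r^1\frac{\delta\,dx}{s\tan(x/2)}\approx\delta\log\frac1r.
\]
The speed $s$ cancels, and the result is unbounded as $r\to0$.

\subsubsection{Construction of the flow}
A rising layer enters faster fluid, so it accelerates. We look for flows that are steady in a frame with this motion. Resonant structures with a sweeping phase speed are familiar in plasma physics \cite{BBP,FKS}, where they carry trapped particles. Our flows have no closed streamlines.

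The stream function in the moving frame solves a semilinear elliptic equation with a periodic nonlinearity. Moser's ordering argument for minimizers \cite{Mo} gives a solution that increases in $x$. This monotonicity supplies all the estimates we need, and no linearized operator has to be inverted.

The nonlinearity has two parts. A sinusoidal part makes the trace on the central line satisfy an approximate Peierls--Nabarro equation (see \cite{To}) with a large coefficient. This forces the density $2s\tan(x/2)$. A narrow one-sided part supplies the layer whose vorticity is of size $\delta$. We justify the toy model down to a scale $r$ that is a power of $s$, and take $s$ exponentially small in $D/\delta$. Finally, we cut the flow off far from the layer.

\subsection{Notations}
Constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $q$. We decrease $\delta_0$ finitely many times without comment. We write $\langle g\rangle$ for the average in $x$, $\tilde g=g-\langle g\rangle$, and $\nabla^\perp=(\pa_y,-\pa_x)$. The multiplier with symbol $|k|$ is
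\begin{equation}\label{halflap}
|\pa_x|g(x)=\frac1{4\pi}\,{\rm P.V.}\int_\T\frac{g(x)-g(x')}{\sin^2((x-x')/2)}\,dx'.
\end{equation}
On functions with zero average in $x$, the kernel of $\Delta^{-1}$ is $G=\frac1{4\pi}\log(1-2e^{-|y|}\cos x+e^{-2|y|})$. It satisfies
\begin{equation}\label{green}
\int_\T|G|\,dx\lesssim e^{-|y|},\qquad \int_\T|\nabla G|\,dx\lesssim e^{-|y|}\log(2+|y|^{-1}).
\end{equation}

\subsection{Organization}
Section 2 constructs monotone steady flows in the moving frame. Section 3 specifies the vorticity and derives the equation on the central line. Section 4 bounds from below the time that a particle spends in the layer. Section 5 localizes the flow and proves the main results. The appendix gives a lower bound for the transport time.

\section{Steady flows in an accelerating frame}
In Sections 2--4 we assume that $0<\delta\le\delta_0$ and $0<\varepsilon\le\delta^2$, and we set
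\[
L=\log(1/\varepsilon),\qquad R=\varepsilon^{-4},\qquad \rho=\varepsilon^{1/2}.
\]
Let $F$ be a smooth $2\pi$-periodic function with mean zero and
\begin{equation}\label{Fsmall}
\varepsilon\|F\|_{L^\infty}\le\delta/2.
\end{equation}
Let $\mathcal F$ be its periodic primitive with $\mathcal F(0)=0$.

\subsection{Reduction to an elliptic equation}
We seek $a(x,z)$, periodic in $x$ and even in $z$, such that
\begin{equation}\label{ell}
a_{zz}+\varepsilon^2a_{xx}=\varepsilon F(\theta),\qquad \theta=\frac{z^2}2+x+a,\qquad a_z|_{z=\pm R}=0.
\end{equation}
We regard $\theta$ as a function on $\R\times[-R,R]$, with $\theta(x+2\pi,z)=\theta(x,z)+2\pi$.

\begin{lemma}\label{frame}
Let $a$ be a smooth solution of \eqref{ell}, and evaluate $a$ and $\theta$ at
\[
(\mathsf x,z)=\Big(x-\frac{\varepsilon^2t^2}2,\ \frac{y-\varepsilon^2t}{\varepsilon}\Big).
\]
Then $V^*=(y+\varepsilon a_z,-\varepsilon^2a_x)$ solves \eqref{euler} for $|z|<R$, with the periodic pressure
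\[
P^*=\varepsilon^2\Big(\frac{z^2}2+a\Big)-\frac{\varepsilon^2}2\big(\theta_z^2+\varepsilon^2\theta_x^2\big)+\varepsilon^3\mathcal F(\theta).
\]
Its vorticity is $1+\varepsilon F(\theta)$, and its trajectories satisfy
\begin{equation}\label{traj}
\dot{\mathsf x}=\varepsilon\theta_z,\qquad \dot z=-\varepsilon\theta_x.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Psi=\varepsilon^2\theta$. In the variables $(x,y)$ we have $V^*=(\varepsilon^2t,\varepsilon^2)+\nabla^\perp\Psi$ and $\Delta\Psi=1+\varepsilon F(\theta)$. The first term of $V^*$ is the velocity of the frame, which gives \eqref{traj}. Moreover,
\[
\pa_tV^*+V^*\cdot\nabla V^*=(\varepsilon^2,0)+\tfrac12\nabla|\nabla\Psi|^2-\Delta\Psi\,\nabla\Psi=-\nabla P^*.\qedhere
\]
\end{proof}

\subsection{Monotone solutions}
\begin{proposition}\label{exist}
Problem \eqref{ell} has a smooth solution, even in $z$, with $\theta(0,0)=0$ and $\theta_x>0$ for $|z|<R$.
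\end{proposition}

\begin{proof}
On $H^1(\T\times(0,R))$ consider
\[
I(a)=\iint\tfrac12(a_z^2+\varepsilon^2a_x^2)+\varepsilon\mathcal F\big(\tfrac12z^2+x+a\big)\,dx\,dz.
\]
Since $\mathcal F$ is bounded and $I(a+2\pi)=I(a)$, the direct method gives a minimizer $a$. Every minimizer is smooth and solves the equation in \eqref{ell}, with $a_z=0$ at $z=0$ and $z=R$. Its even extension solves \eqref{ell}.

For $\tau>0$, the function $a^\tau(x,z)=a(x+\tau,z)+\tau$ is also a minimizer. So is $\max(a,a^\tau)$, because
\[
I(\max(a,a^\tau))+I(\min(a,a^\tau))=I(a)+I(a^\tau).
\]
The nonnegative function $\max(a,a^\tau)-a^\tau$ therefore solves a linear elliptic equation with bounded coefficients. By the strong maximum principle, either $a\le a^\tau$ everywhere or $a>a^\tau$ throughout the interior. The second case is impossible, since $a^\tau$ has the larger mean. Thus $\theta_x\ge0$.

The function $\theta_x$ solves the linearized equation and has average one in $x$, so it is positive for $|z|<R$. Translating $\theta$ in $x$ gives $\theta(0,0)=0$.
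\end{proof}

We fix this solution and set
\[
p(x)=\theta(x,0),\qquad b(x)=a(x,0)=p(x)-x,\qquad W(z)=z+\langle a\rangle'(z).
\]
Then $p$ is increasing, $p(0)=0$ and $|b|\le2\pi$. A superscript $\rho$ denotes convolution in $x$ with a standard even mollifier supported in $[-\rho,\rho]$. Monotonicity gives
\begin{equation}\label{moll}
|\theta-\theta^\rho|(x,z)\le\theta(x+\rho,z)-\theta(x-\rho,z),\qquad \|(\theta-\theta^\rho)(\cdot,z)\|_{L^1(\T)}\le4\pi\rho.
\end{equation}

\begin{lemma}\label{basic}
We have
\begin{gather}
|\tilde a|\le2\pi,\qquad |\tilde a_z|+\varepsilon|\tilde a_x|\lesssim\sqrt\delta,\qquad |W'|\le2,\label{grad}\\
z/2\le W\le2z\quad\text{and}\quad z/2\le\theta_z\le2z\qquad\text{for }1\le z\le R.\label{phase}
\end{gather}
Moreover,
\begin{gather}
\theta^\rho_{zz}=1+\varepsilon(F(\theta))^\rho+O(\varepsilon)\in[\tfrac12,2],\label{convex}\\
p(x-2\rho)+z^2/4\le\theta(x,z)\le p(x+2\rho)+z^2.\label{sandwich}
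\end{gather}
\end{lemma}

\begin{proof}
Since $a$ is periodic and $a_x\ge-1$, its oscillation in $x$ is at most $2\pi$. Extend $\tilde a$ by even reflection across $z=\pm R$. In the variables $(x/\varepsilon,z)$ its Laplacian is bounded by $\delta$. The interior gradient estimate on balls of radius $\delta^{-1/2}$ gives the second bound in \eqref{grad}. Also $\langle a\rangle'(0)=0$ and $|\langle a\rangle''|\le\delta$. Since $\theta_z=W+\tilde a_z$, the rest of \eqref{grad} and \eqref{phase} follow.

Mollifying \eqref{ell} and using $\varepsilon^2|\tilde a^\rho_{xx}|\lesssim\varepsilon^2\rho^{-2}=\varepsilon$ gives \eqref{convex}. As $\theta^\rho$ is even in $z$ and $\theta$ increases in $x$,
\[
\theta(x,z)\le\theta^\rho(x+\rho,z)\le\theta^\rho(x+\rho,0)+z^2\le p(x+2\rho)+z^2.
\]
The lower bound in \eqref{sandwich} is proved in the same way.
\end{proof}

\section{The equation on the central line}
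\subsection{Choice of the vorticity}
Set
\[
\kappa=\min\Big(\frac1{100},\frac{q-2}{2q}\Big),\qquad B=\varepsilon^{-\kappa},\qquad \eta=B^{-1/2},\qquad A=\frac{\delta}{4\varepsilon}.
\]
Thus $\frac14\varepsilon^{-1/2}\le A\le\varepsilon^{-1}$. Let $f(s)=(2\pi)^{-1/2}\sin(s-\pi/4)$. The Fresnel integral gives
\begin{equation}\label{fresnel}
\int_{-Z}^Zf\big(\tfrac12z^2+s\big)\,dz=\sin s+O(Z^{-1})\qquad(Z\ge1).
\end{equation}
Choose a smooth $2\pi$-periodic function $h$ whose restriction to $[-\pi,\pi]$ is supported in $(-2\eta,0)$ and satisfies
\begin{equation}\label{hdef}
0\le h(s)\le(A^{-2}+|s|)^{-1/2},\quad\text{with equality for }-\eta\le s\le-A^{-3}.
\end{equation}
We may also arrange that $|h'|\lesssim A^4$. With $\bar h$ the mean of $h$, define
\[
F=Bf-(h-\bar h).
\]
Then \eqref{Fsmall} holds, and
\begin{equation}\label{hnorm}
\|h\|_{L^1(\T)}\lesssim B^{-1/4},\qquad \|F\|_{L^1(\T)}\lesssim B,\qquad \|F\|_{L^q(\T)}^q\lesssim B^q+A^{q-2}.
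\end{equation}
The rescaled line density of the strong vorticity near $z=0$ is $-m$, where
\[
m(x)=\int_{-1}^1h(\theta(x,z))\,dz\ge0.
\]
By \eqref{sandwich},
\begin{equation}\label{mzero}
m(x)=0\qquad\text{if }x\ge2\rho\text{ and }p(x+2\rho)\le5.
\end{equation}

\subsection{Estimates away from the central line}
For $1\le N\le R$ let $I_N=[N,\min(2N,R)]$. By \eqref{phase}, the function $\theta(x,\cdot)$ runs through $O(N^2)$ periods on $I_N$, and $\theta_z\ge N/2$ there. Hence, for every periodic $g$,
\begin{equation}\label{dyadic}
\int_{I_N}|g(\theta(x,z))|\,dz\lesssim N\|g\|_{L^1(\T)}.
\end{equation}

\begin{lemma}\label{osc}
Let $g$ be smooth and periodic with mean zero, let $\gamma\in C^1(\T\times[1,R])$, and let $1\le Z\le R$. For every $x$,
\begin{equation}\label{osc1}
\Big|\int_Z^Rg(\theta)\gamma\,dz\Big|\lesssim\|g\|_{L^1}\Big(\frac{\|\gamma\|_\infty}{Z}+L\|\gamma_z\|_\infty\Big)+\|\gamma\|_\infty\int_Z^R|\tilde a_z||g(\theta)|\frac{dz}z.
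\end{equation}
In particular,
\begin{equation}\label{osc2}
\Big|\int_Z^Rg(\theta)\gamma\,dz\Big|\lesssim L\|g\|_{L^1}\big(\|\gamma\|_\infty+\|\gamma_z\|_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be a primitive of $g$ with $|\mathcal G|\le\|g\|_{L^1}$. Then
\[
g(\theta)=W^{-1}\big(\pa_z[\mathcal G(\theta)]-\tilde a_zg(\theta)\big).
\]
Integrating the first term by parts and using \eqref{grad} and \eqref{phase} gives \eqref{osc1}. For \eqref{osc2}, use $|\tilde a_z|\lesssim1$ and sum \eqref{dyadic} over $O(L)$ dyadic intervals.
\end{proof}

\begin{lemma}\label{aux}
We have
\begin{gather}
\int_\T m\,dx\lesssim BL,\qquad |\langle a\rangle'|\lesssim\varepsilon BL,\label{mass}\\
\int_{I_N}\int_\T(\tilde a_z^2+\varepsilon^2\tilde a_x^2)\,dx\,dz\lesssim N^{-1}+\varepsilon BN\qquad(2\le N\le R).\label{cacc}
\end{gather}
\end{lemma}

\begin{proof}
Integrating \eqref{ell} gives $\iint F(\theta)=0$. The region $|z|\ge1$ contributes $O(BL)$ by \eqref{osc2}. The region $|z|\le1$ contributes $-\int m+O(B)$. This proves the first bound in \eqref{mass}. The second follows from the same estimates and $\langle a\rangle'(z)=-\varepsilon\int_z^R\langle F(\theta)\rangle\,dz'$.

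For \eqref{cacc}, take a cutoff $\zeta(z)$ equal to one on $[N,2N]$, supported in $[N/2,4N]$, with $|\zeta'|\lesssim N^{-1}$. Multiply \eqref{ell} by $\zeta^2\tilde a$ and integrate over $\T\times(0,R)$. The Neumann condition removes the boundary term, so
\[
\iint\zeta^2(\tilde a_z^2+\varepsilon^2\tilde a_x^2)\lesssim\iint\zeta'^2\tilde a^2+\varepsilon\iint\zeta^2|\tilde a||F(\theta)|.
\]
Now use $|\tilde a|\le2\pi$ and \eqref{dyadic}.
\end{proof}

\subsection{An approximate Peierls--Nabarro equation}
\begin{proposition}\label{PN}
Let $\Sigma=B\sin p-m$. For every $\chi\in C^\infty(\T)$,
\begin{equation}\label{pn}
\Big|\int_\T\Sigma\chi\,dx+2\int_\T b\,|\pa_x|\chi\,dx\Big|\lesssim B^{-1/5}\|\chi\|_{C^2}.
\end{equation}
\end{proposition}

\begin{proof}
Normalize $\|\chi\|_{C^2}=1$, so that $\sum_k(1+|k|)|\hat\chi_k|\lesssim1$. Define
\[
\gamma(x,z)=\sum_k\hat\chi_ke^{ikx}\,\frac{\cosh(\varepsilon k(R-|z|))}{\cosh(\varepsilon kR)}.
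\]
Then $\gamma(x,0)=\chi$, $|\gamma|\lesssim1$ and $|\gamma_z|\lesssim\varepsilon$. On $0<z<R$ we have $\gamma_{zz}+\varepsilon^2\gamma_{xx}=0$, and $\gamma_z=0$ at $z=R$. Green's formula and evenness give
\begin{equation}\label{greenid}
\iint F(\theta)\gamma=-2\int_\T b\,|\pa_x|\tanh(\varepsilon R|\pa_x|)\chi=-2\int_\T b\,|\pa_x|\chi+O(\varepsilon).
\end{equation}
We evaluate the left side for each of the two parts of $F$.

For $h-\bar h$, use \eqref{osc2} and \eqref{hnorm} on $|z|\ge1$, and \eqref{mass} on $|z|\le1$. This gives
\begin{equation}\label{hpart}
\iint(h(\theta)-\bar h)\gamma=\int_\T m\chi+O(LB^{-1/4}+\varepsilon BL).
\end{equation}

For $Bf$, set $Z=B^2$. The Cauchy--Schwarz inequality and \eqref{cacc} give
\[
\int_\T\int_Z^R|\tilde a_z|\frac{dz}z\,dx\lesssim Z^{-1}+L\sqrt{\varepsilon B}.
\]
By \eqref{osc1}, the region $|z|\ge Z$ therefore contributes $O(B^{-1})$.

It remains to treat $|z|\le Z$. By \eqref{dyadic} and \eqref{mass}, $\iint_{|z|\le Z}|F(\theta)|\lesssim BZ$. Integrate \eqref{convex} twice in $z$, and apply \eqref{moll} at the heights $0$ and $z$. For $|z|\le Z$ we obtain
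\[
\big\|\theta(\cdot,z)-p-\tfrac12z^2\big\|_{L^1(\T)}\lesssim\rho+\varepsilon BZ^2\lesssim\varepsilon^{1/2}.
\]
Together with $|\gamma-\chi|\lesssim\varepsilon Z$ and \eqref{fresnel}, this yields
\begin{equation}\label{fpart}
\iint Bf(\theta)\gamma=\int_\T B\chi\sin p+O\big(B^{-1}+BZ\varepsilon^{1/2}+\varepsilon BZ^2\big).
\end{equation}
Since $\kappa\le1/100$, every error in \eqref{greenid}--\eqref{fpart} is $O(B^{-1/5})$.
\end{proof}

\section{Residence time estimate}
\subsection{Flatness of the trace}
We first show that $p$ is nearly constant on a fixed interval around the origin.

\begin{lemma}\label{flat}
We have $|p|\le1$ on $[-3,3]$ and $|p|\lesssim B^{-1}$ on $[-2,2]$.
\end{lemma}

\begin{proof}
Take any sequence of admissible parameters $(\varepsilon_n,\delta_n)$ with $\varepsilon_n\to0$. By Helly's theorem, a subsequence of $p_n$ converges pointwise to a nondecreasing function $p_\infty=x+b_\infty$, with $p_\infty(0)=0$ and $b_\infty$ periodic. By \eqref{pn},
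\[
\Sigma_n\to\Sigma_\infty:=-2|\pa_x|b_\infty\quad\text{in distributions.}
\]

Let $x_0\in(0,2\pi)$ be a continuity point of $p_\infty$. If $p_\infty(x_0)\in(0,\pi)$, then $\Sigma_n\to+\infty$ uniformly near $x_0$, by \eqref{mzero}. If $p_\infty(x_0)\in(\pi,2\pi)$, then $\Sigma_n\to-\infty$ uniformly near $x_0$, because $m_n\ge0$. Both are impossible. Thus, apart from its values at the jumps, $p_\infty$ is a step function with values in $\pi\mathbb Z$.

The derivative $p_\infty'$ is a nonzero positive measure. By \eqref{halflap}, $\Sigma_\infty'=-2|\pa_x|p_\infty'$ is positive between the jumps. Suppose that $p_\infty=\pi$ on an open interval in $(0,2\pi)$. On each compact subinterval, $\Sigma_n=B_n\sin p_n$ is then decreasing for large $n$, which is a contradiction.

It follows that $p_\infty$ has one jump in each period. Hence $p_\infty=0$ on $(x_c-2\pi,x_c)$ for some $x_c\in[0,2\pi]$. The Fourier series of the sawtooth function gives
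\[
\Sigma_\infty(x)=2\tan\frac{x-x_c+\pi}2\qquad\text{on }(x_c-2\pi,x_c).
\]
For large $n$, we have $\Sigma_n\le0$ on any compact subset of $(x_c-2\pi,0)$. By \eqref{mzero}, we have $\Sigma_n\ge0$ on any compact subset of $(0,x_c)$. These signs force $x_c=\pi$, so $p_n(\pm3)\to0$. The sequence was arbitrary, so the first assertion holds for small $\delta_0$.

We now have
\begin{equation}\label{signs}
\Sigma\ge\tfrac12Bp\ \text{ on }[2\rho,\tfrac52],\qquad -\Sigma\ge m+\tfrac12B|p|\ \text{ on }[-3,0].
\end{equation}
Apply \eqref{pn} to fixed nonnegative bumps supported in $(2,\frac52)$ and in $(-\frac52,-2)$. By monotonicity, this gives $B|p(\pm2)|\lesssim1$.
\end{proof}

\subsection{The tip of the layer}
Set $r_0=B^{-1/20}$. The next estimate says that the layer $\{\theta<0\}$ has thickness $O(r/A)$ at distance $r$ from its tip.

\begin{lemma}\label{tip}
There is a constant $K\ge64$ such that, with $r_1=K^{-1/2}$,
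\[
|p(-r)|\le Kr^2A^{-2}\qquad\text{for }r_0\le r\le r_1.
\]
\end{lemma}

\begin{proof}
Fix a smooth odd function $\chi$, supported in $\{\frac12\le|x|\le4\}$, with $\chi\ge0$ for $x<0$ and $\chi=1$ on $[-3,-1]$. Let $\chi_r(x)=\chi(x/r)$ for $r_0\le r\le1/8$.

On $[-\pi,\pi]$ write $b=p\,\mathbf 1_{[-2,2]}+b_1$. The function $b_1$ is bounded and equals $-x$ on $[-2,2]$. Hence $|\pa_x|b_1$ has a uniformly bounded derivative on $[-1,1]$. Since $\chi_r$ has integral zero, Lemma \ref{flat} gives
\[
\Big|\int_\T b\,|\pa_x|\chi_r\Big|\lesssim r^2+B^{-1}r^{-2}.
\]
By \eqref{signs}, $-\Sigma\chi_r\ge0$ everywhere. Thus \eqref{pn} implies
\begin{equation}\label{upper}
\int_{-3r}^{-r}\big(m+\tfrac12B|p|\big)\,dx\lesssim r^2+B^{-1/5}r^{-2}\lesssim r^2,
\end{equation}
with a constant independent of $K$.

Suppose that $|p(-r)|>Kr^2A^{-2}$ for some $r\in[r_0,r_1]$. By monotonicity,
\[
\int_{-3r+2\rho}^{-r-2\rho}\log\frac{|p(x-2\rho)|}{|p(x+2\rho)|}\,dx\le4\rho\log\frac{|p(-3r)|}{|p(-r)|}\lesssim\rho L.
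\]
The integrand is nonnegative, and $\rho L/r_0$ is small. So on a subset of this interval of measure at least $r$ we have
\[
|p(x-2\rho)|\le2\mu,\qquad\text{where }\mu=\mu(x):=|p(x+2\rho)|\ge Kr^2A^{-2}.
\]
Fix such a point $x$. If $2\mu\ge\eta$, then $\frac12B|p(x)|\ge B\eta/4\ge1\ge\sqrt K\,r$. If $2\mu<\eta$, then \eqref{sandwich} gives, for $|z|\le\sqrt{\mu/2}$,
\[
-\eta\le-2\mu\le\theta(x,z)\le-\mu/2\le-A^{-3}.
\]
Using \eqref{hdef} and $Kr^2\le1$, we find
\[
m(x)\ge\Big(\frac{2\mu}{A^{-2}+2\mu}\Big)^{1/2}\ge\Big(\frac{2Kr^2}{1+2Kr^2}\Big)^{1/2}\ge\tfrac12\sqrt K\,r.
\]
The left side of \eqref{upper} is therefore at least $\frac12\sqrt K\,r^2$. This is a contradiction for $K$ large.
\end{proof}

\subsection{A slow trajectory}
From now on $K$ is fixed, and $\delta_0$ is so small that $\log(r_1/2r_0)\ge cL$.

\begin{proposition}\label{slow}
There are a constant $c_1>0$ and a solution of \eqref{traj} with $z(0)=1$ and
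\[
0\le z(t)\le1\qquad\text{for }0\le t\le c_1\delta L\varepsilon^{-2}.
\]
\end{proposition}

\begin{proof}
Let $s_0=r_0^2A^{-2}$ and $J=[-r_1/2,-r_0]$. For $x\in J$, Lemma \ref{tip} gives
\[
-4Kx^2A^{-2}\le p(x-\rho)\le\theta^\rho(x,0)\le0.
\]
Consider $S_x=\{z>0:s_0<\theta^\rho(x,z)<2s_0\}$. On $S_x$, \eqref{convex} gives $z\le C|x|/A$ and $0<\theta^\rho_z\le2z$. Hence $|S_x|\ge cs_0A/|x|$. The set $S=\{(x,z):x\in J,\ z\in S_x\}$ thus satisfies
\[
S\subset J\times(0,C/A),\qquad |S|\ge cs_0AL.
\]

For $0<z<C/A$, we use \eqref{moll}, \eqref{sandwich} and Lemma \ref{tip} to get
\begin{align*}
\int_J|\theta-\theta^\rho|\,dx&\le2\rho\big(\theta(-r_0+\rho,z)-\theta(-\tfrac12r_1-\rho,z)\big)\\
&\le2\rho\big(z^2+|p(-r_1)|\big)\lesssim\rho A^{-2}.
\end{align*}
The part of $S$ where $|\theta-\theta^\rho|\ge s_0$ therefore has area at most $C\rho A^{-3}s_0^{-1}=C\rho r_0^{-4}s_0A$. This is less than $|S|/2$. Consequently,
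\begin{equation}\label{area}
\big|\{(x,z)\in\R\times(0,1):0<\theta<3s_0\}\big|\ge cs_0AL.
\end{equation}

Since $\theta_x>0$, each level set $\{\theta=s\}$ is a graph $x=x_s(z)$. By \eqref{traj}, a particle descends this graph from $z=1$ to $z=0$ in the time
\[
\tau(s)=\frac1\varepsilon\int_0^1\frac{dz}{\theta_x(x_s(z),z)}.
\]
The change of variables $(x,z)\mapsto(\theta,z)$ shows that the area in \eqref{area} equals $\varepsilon\int_0^{3s_0}\tau(s)\,ds$. Hence $\tau(s)\ge cAL/\varepsilon$ for some $s$. Since $A=\delta/(4\varepsilon)$, the proposition follows.
\end{proof}

\section{Proof of the main results}
We use the following standard facts, valid under Assumption \ref{assum}. Each $u_{\rm in}\in X$ generates a unique global solution with $u\in C_tL^2$ and bounded vorticity. If $u_{\rm in}\in C_c^\infty$, then $u\in C_tH^k$ for every $k$. For fixed $(t,\xi)$, the position $\Phi(t,\xi)$ depends continuously on $u_{\rm in}\in X$. The classical proofs \cite{Y63,MB} apply because the total vorticity is transported, and the shear adds only $\|U'\|_\infty\|v\|_{L^2}^2$ to the energy inequality for a difference $v$ of two solutions.

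\subsection{Localization}
We compare solutions through a weighted energy, in the spirit of \cite{AM,GS}.

\begin{lemma}\label{local}
Let $V,\bar V$ be smooth divergence-free fields on $[0,T]\times\T\times\R$ with $\langle V_2\rangle=\langle\bar V_2\rangle=0$. Suppose that $V$ solves \eqref{euler} and that $\bar V$ solves it with a force $g$. Assume that the fields, their pressures and their first derivatives grow at most polynomially in $y$, and that
\[
1+\|\nabla\bar V\|_\infty+\|\bar V_2\|_\infty+\|\curl V\|_\infty\le\Lambda.
\]
Let $v=V-\bar V$ and $E(t)=\iint e^{-|y|}|v|^2$. Then
\begin{gather}
E(t)\le Ce^{C\Lambda t}\Big(E(0)+\int_0^t\!\iint e^{-|y|}|g|^2\Big),\label{energy}\\
|v(t,x,y)|\lesssim r^{-1}e^{|y|/2}E(t)^{1/2}+\Lambda r\qquad(0<r\le1).\label{pointwise}
\end{gather}
\end{lemma}

\begin{proof}
We have $v\cdot\nabla v=\frac12\nabla|v|^2+(\curl v)(v_2,-v_1)$. Absorbing the gradient into the pressure difference gives
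\[
\pa_tv+\bar V\cdot\nabla v+v\cdot\nabla\bar V+(\curl v)(v_2,-v_1)+\nabla\Pi=-g.
\]
Since $\dv(\bar V\cdot\nabla v)=\dv(v\cdot\nabla\bar V)$, we get $\Delta\Pi=\dv Q$ with $|Q|\lesssim\Lambda|v|+|g|$. Polynomial growth implies $\tilde\Pi=\nabla G*Q$. Let $w=e^{-|y|}$. By \eqref{green} and Young's inequality,
\[
\|w^{1/2}\tilde\Pi\|_{L^2}\lesssim\Lambda E^{1/2}+\|w^{1/2}g\|_{L^2}.
\]
Multiply the equation by $wv$ and use $\langle v_2\rangle=0$. This gives
\[
\tfrac12E'=\iint\Big(\tfrac12w'\bar V_2|v|^2-w\,v\cdot(v\cdot\nabla\bar V)+w'\tilde\Pi v_2-w\,g\cdot v\Big)\lesssim\Lambda E+\iint w|g|^2,
\]
and \eqref{energy} follows. Estimate \eqref{pointwise} is the interior estimate, on a ball of radius $r$, for a divergence-free field with $|\curl v|\lesssim\Lambda$.
\end{proof}

\subsection{Transport across the Couette flow}
\begin{proof}[Proof of Theorem \ref{thm1}]
Define $\varepsilon$, $T$ and $H$ by
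\[
c_1\delta L=D+1,\qquad T=(D+1)\varepsilon^{-2},\qquad H=C_0DT,
\]
where $C_0$ is a large constant fixed below. For small $\delta_0$ we have $\varepsilon\le\delta^2$, $D\le L$ and $3H\le\varepsilon R$. Also $T\le e^{CD/\delta}$.

By Lemma \ref{frame} and Proposition \ref{slow}, the field $V^*$ has a trajectory $(x^*(t),y^*(t))$ with
\begin{equation}\label{ref}
y^*(0)=\varepsilon,\qquad \varepsilon^2t\le y^*(t)\le\varepsilon^2t+\varepsilon\quad(0\le t\le T).
\end{equation}

\emph{Step 1: cutting off the flow.} Let $\zeta(y)=\zeta_0(y/H)$, where $0\le\zeta_0\le1$ is smooth, equals one on $[-1,1]$, and is supported in $[-2,2]$. With $a$ evaluated as in Lemma \ref{frame}, set
\[
\bar u=\nabla^\perp(\zeta\varepsilon^2\tilde a)+(\zeta\varepsilon\langle a\rangle',0),\qquad \bar V=(y,0)+\bar u,\qquad u_{\rm in}=\bar u(0).
\]
The function $\varphi=\varepsilon^2\tilde a$ satisfies, in the variables $(x,y)$,
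\[
|\varphi|\lesssim\varepsilon^2,\qquad|\nabla\varphi|\lesssim\varepsilon,\qquad|\Delta\varphi|\le\delta,\qquad|\nabla\Delta\varphi|\le\varepsilon^{-C}.
\]
The logarithmic elliptic estimate on unit balls gives $|\nabla^2\varphi|\lesssim\delta L\lesssim D$. Together with \eqref{mass}, this shows that $|\bar u|\lesssim\varepsilon$ and $|\nabla\bar V|\lesssim D$.

We have $\bar V=V^*$ for $|y|\le H$. Thus $\bar V$ solves \eqref{euler} on $[0,T]$ with pressure $\zeta P^*$ and a force $g$ supported in $H\le|y|\le2H$. The bounds above give $\|g(t)\|_{L^2}\le\varepsilon^{-C}$.

\emph{Step 2: size of the datum.} The initial vorticity is
\[
\omega_{\rm in}=\zeta\varepsilon F(\theta)+O(\varepsilon/H)\mathbf 1_{\{|y|\le2H\}}.
\]
So $\|\omega_{\rm in}\|_\infty\le\delta$ by \eqref{Fsmall}. We use \eqref{dyadic} with $|F|^q$, then \eqref{hnorm} and $H\lesssim D^2\varepsilon^{-2}$:
\[
\|\omega_{\rm in}\|_{L^q}^q\lesssim\varepsilon\delta^q+H\varepsilon^q(B^q+A^{q-2})\lesssim D^2\delta^{q-2}.
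\]
The last step uses $\varepsilon^{q-2}B^q\le\varepsilon^{(q-2)/2}\le\delta^{q-2}$.

For the energy, sum \eqref{cacc} over dyadic $N\le2H/\varepsilon$, and use \eqref{grad} and \eqref{mass}. We get
\[
\|u_{\rm in}\|_{L^2}^2\lesssim\varepsilon^3(1+BH)+\varepsilon^4B^2L^2H\lesssim\varepsilon^{1/2}.
\]
Since $\|u_{\rm in}\|_\infty\lesssim\varepsilon$ as well, \eqref{small} is proved.

\emph{Step 3: comparison of trajectories.} Let $V$ be the solution with datum $(y,0)+u_{\rm in}$. Lemma \ref{local} applies with $\Lambda=CD$ and $E(0)=0$, and gives
\[
E(t)\le\varepsilon^{-C}e^{CDT-H}\qquad(0\le t\le T).
\]
Because $3H\le\varepsilon^{-3}$, the constants here do not depend on $C_0$. Note that $L\le T$. Choose $C_0$ so large that $e^{|y|/2}E(t)^{1/2}\le e^{-H/3}$ for $|y|\le D+3$. Taking $r=e^{-H/6}$ in \eqref{pointwise}, we obtain
\[
|V-\bar V|\le e^{-H/8}\qquad\text{for }0\le t\le T,\ |y|\le D+3.
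\]
Let $\xi=(x^*(0),\varepsilon)$. Gronwall's inequality and a continuity argument show, for $C_0$ large, that
\[
|\Phi(t,\xi)-(x^*(t),y^*(t))|\le Te^{CDT-H/8}\le\tfrac12\qquad(0\le t\le T).
\]
By \eqref{ref}, $\Phi_2(T,\xi)-\xi_2\ge D+1-\varepsilon-\frac12\ge D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $y_1<y_2$ with $c_g:=|g(y_2)-g(y_1)|>0$. Apply Theorem \ref{thm1} with $D=1+y_2-y_1$ and $\delta$ arbitrarily small. A vertical translation combined with a horizontal Galilean boost preserves the Couette flow, so we may assume that $\xi_2=y_1$. This particle carries the value $g(y_1)$, and at some time it lies on the line $y=y_2$.
\end{proof}

\subsection{Generic transport across monotone shear flows}
\begin{proof}[Proof of Theorem \ref{thm2}]
For $n\ge1$, the set $\mathcal O_n=\{u_{\rm in}\in X:\mathcal D(u_{\rm in})>n\}$ is open by continuous dependence. By Baire's theorem, it suffices to show that each $\mathcal O_n$ is dense.

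Fix a divergence-free $u^0\in C_c^\infty$ and $\alpha>0$. Choose $N_j\to+\infty$ with $U'(N_j)\to\lambda>0$. Since $U''\to0$,
\[
U(N_j+y)-U(N_j)\to\lambda y\quad\text{locally uniformly},
\]
and these functions are bounded by $\|U'\|_\infty|y|$.

Apply Theorem \ref{thm1} and the scaling $V\mapsto\lambda V(\lambda t,\cdot)$. We get a smooth solution $\bar V$ with datum $(\lambda y,0)+u^1$, where $u^1\in C_c^\infty$ and $\|u^1\|_X<\alpha$, in which some particle rises by at least $n+1$ in a time $T$.

Let $V^j$ be the solution whose initial perturbation of $(U,0)$ is $u^0+u^1(x,y-N_j)$. The field
\[
\hat V^j(t,x,y)=V^j\big(t,x+U(N_j)t,y+N_j\big)-(U(N_j),0)
\]
also solves \eqref{euler}, and its vorticity is bounded uniformly in $j$. By dominated convergence,
\[
\iint e^{-|y|}|\hat V^j(0)-\bar V(0)|^2\to0.
\]
Lemma \ref{local}, with $g=0$, shows that $\hat V^j\to\bar V$ locally uniformly on $[0,T]\times\T\times\R$. Since $\bar V$ is Lipschitz, the trajectories converge as well. Thus $u^0+u^1(x,y-N_j)\in\mathcal O_n$ for large $j$, and this datum is within $\alpha$ of $u^0$.
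\end{proof}

\appendix
\section{A lower bound for the transport time}
\begin{proposition}
Let $U(y)=y$ and $u_{\rm in}\in C_c^\infty$, with $\|\omega_{\rm in}\|_\infty\le\delta\le\delta_0$. Set $\ell=\log(1/\delta)$. Then, for all $t\ge0$ and all $\xi$,
\[
|\Phi_2(t,\xi)-\xi_2|\lesssim\delta\ell+\delta^2\ell^3t.
\]
\end{proposition}

\begin{proof}
We have $\|\omega(t)\|_\infty\le\delta$ and $\tilde u=\nabla^\perp G*\omega$. Hence $|\tilde u|\lesssim\delta$ and $|\pa_y\langle u_1\rangle|\le\delta$. Let $d_0=C_1\delta\ell$, and suppose that no particle moves vertically by more than $d_0$ during $[0,t_*]$. Fix $\xi$. Then
\[
\pa_t\Phi_2(t,\xi)=-\int\pa_xG\big(\Phi(t,\xi)-\Phi(t,\xi')\big)\,\omega_{\rm in}(\xi')\,d\xi'.
\]
Write $d=\xi_2-\xi_2'$ and $y=\Phi_2(t,\xi)-\Phi_2(t,\xi')$, so that $|y-d|\le2d_0$. By \eqref{green} and conservation of area, the labels with $|d|\le4d_0$ contribute $O(\delta d_0\ell)$ to the integral.

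For $|d|>4d_0$, the numbers $|y|$ and $|d|$ are comparable. The relative horizontal velocity is $d+O(d_0+\delta|y|)$, and the relative vertical velocity is $O(\delta)$. Along the relative trajectory, therefore,
\[
\pa_xG=\frac1d\frac{dG}{dt}+O\Big(\frac{d_0}{|y|}+\delta\Big)|\nabla G|.
\]
Integrate in time and in $\xi'$, and use \eqref{green} on $|y|>2d_0$. For $t\le t_*$ this gives
\[
|\Phi_2(t,\xi)-\xi_2|\le C\big(\delta\ell+t_*\delta d_0\ell^2\big),
\]
with $C$ independent of $C_1\ge1$. The right side is at most $d_0/2$ if $C_1$ is large and $t_*\le c/(\delta\ell^2)$. By continuity, the bound $d_0$ holds on the whole interval $[0,c/(\delta\ell^2)]$. Repeating the argument on consecutive intervals of this length proves the proposition.
\end{proof}

\end{document}
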